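\documentclass{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\Kmn{K_{m\times n}}

\newtheorem{defini}{Definition}[section]
\newtheorem{prop}[defini]{Proposition}
\newtheorem{lem}[defini]{Lemma}
\newtheorem{cor}[defini]{Corollary}
\newtheorem{thm}[defini]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[defini]{Remark}
\newtheorem{ex}[defini]{Example}

\begin{document}

\title[Cyclic cycle systems of the complete graph]{Cyclic cycle systems of the complete graph:\\ all cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\ell$-cycle system of the complete graph $K_v$ is \emph{cyclic} when it admits an automorphism permuting the vertices in a single cycle. The existence problem for these systems goes back to Peltesohn in 1939 and to Kotzig and Rosa in the 1960s. It has been settled for $v\equiv 1,\ell\pmod{2\ell}$, for even $\ell$ with $v>2\ell$, and for some special values of $\ell$. We solve it for all $v$ and $\ell$. The obvious necessary conditions are sufficient, except when $(v,\ell)$ is $(9,3)$ or $(15,15)$, or when $v<2\ell$, $\gcd(v,\ell)$ is a prime power and $\ell$ is not a prime. We also obtain cyclic and symmetric cycle systems of complete multipartite graphs.
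\end{abstract}

\maketitle

\section{Introduction}

We write $K_v$ for the complete graph of order $v$, and $\Kmn$ for the complete multipartite graph having $m$ parts with $n$ vertices each. An \emph{$\ell$-cycle system} of a graph is a partition of its edge set into cycles of length $\ell$. It is \emph{cyclic} if the vertices can be labelled by the elements of $\Z_v$ so that the translation $x\mapsto x+1$ permutes the cycles. Call the pair $(v,\ell)$ \emph{admissible} if
$$v \text{ is odd},\qquad 3\leq \ell\leq v,\qquad \ell \text{ divides } v(v-1)/2 .$$
Alspach and Gavlas \cite{AG} and \v{S}ajna \cite{Sa} proved that, for $v\geq 3$, the graph $K_v$ has an $\ell$-cycle system exactly when $(v,\ell)$ is admissible.

The same question for cyclic systems has remained open. Peltesohn \cite{Pe} answered it for $\ell=3$. The case $v\equiv 1\pmod{2\ell}$ was begun by Kotzig \cite{Ko} and Rosa \cite{R1,R2} and completed in \cite{BGL,BDF1,FW}. The case $v\equiv\ell\pmod{2\ell}$, which includes hamiltonian systems, is due to Buratti and Del Fra \cite{BDF1,BDF2} and Vietri \cite{Vi}. If $\ell$ is not a prime power, there are further admissible classes modulo $2\ell$. These were treated by Wu and Fu \cite{WF} when $\ell\leq 32$ or $\ell$ is twice a prime power, and by Wu when $\ell$ is three times a prime power \cite{Wu2} or when $\ell$ is even and $v>2\ell$ \cite{Wu}.

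For $\Kmn$ with $n>1$, cyclic hamiltonian systems were studied by Jordon and Morris \cite{JM} for $n=2$, by Merola, Pasotti and Pellegrini \cite{MPP} for $m$ even, and by Akinola and Schroeder \cite{AS} for $m$ odd. Burgess, Merola and Traetta \cite{BMT} considered the lengths $\ell$ with $2\ell\mid (m-1)n$, for which no short orbits are needed.

In this paper we complete the solution for the complete graph. Section \ref{se:prel} collects the tools, and Section \ref{se:ne} explains the only infinite family of exceptions. Sections \ref{se:large} and \ref{se:small} contain the constructions for $v>2\ell$ and for $v<2\ell$. Section \ref{se:multi} gives an application to $\Kmn$. We prove the following.

\begin{thm}\label{th:main}
Let $v\geq 3$. A cyclic $\ell$-cycle system of $K_v$ exists if and only if $(v,\ell)$ is admissible and neither of the following holds:
\begin{itemize}
\item $(v,\ell)=(9,3)$ or $(15,15)$;
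\item $v<2\ell$, $\gcd(v,\ell)$ is a prime power, and $\ell$ is not a prime.
\end{itemize}
\end{thm}

Theorem \ref{th:known} quotes the known cases that we use. In all other cases, necessity is Proposition \ref{prop:ne}. Sufficiency is Theorem \ref{th:large} when $v>2\ell$, and it follows from Theorem \ref{th:small} and Propositions \ref{prop:5} and \ref{prop:3} when $v<2\ell$.

The range $v<2\ell$ is the harder one, because every orbit is short and each cycle passes through more than half of the vertices. Our main tool there is Lemma \ref{le:main}. It produces a base cycle from arithmetic progressions of differences under a hypothesis on their lengths only, whatever their positions. The existence problem then becomes a transportation problem for these lengths.

\section{Preliminaries}\label{se:prel}

From now on $(v,\ell)$ is admissible, and we put
$$g=\gcd(v,\ell),\qquad v=gu,\qquad \ell=gk .$$
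Since $\gcd(u,k)=1$, admissibility gives $(v-1)/2=kt$ for an integer $t$. Thus
\begin{equation}\label{eq:basic}
gu-2kt=1,
\end{equation}
and $g$ is coprime to $2kt$. If $g=1$ then $v\equiv1\pmod{2\ell}$, and if $k=1$ then $v\equiv\ell\pmod{2\ell}$.

\begin{thm}\label{th:known}
Let $(v,\ell)$ be admissible.
\begin{itemize}
\item[(a)] {\rm(\cite{BDF1,BDF2,Vi})} If $v\equiv 1$ or $\ell\pmod{2\ell}$, a cyclic $\ell$-cycle system of $K_v$ exists if and only if $(v,\ell)$ is not $(9,3)$, $(15,15)$, or $(p^n,p^n)$ with $p$ prime and $n\geq2$.
\item[(b)] {\rm(\cite{Wu})} If $\ell$ is even and $v>2\ell$, a cyclic $\ell$-cycle system of $K_v$ exists.
\end{itemize}
\end{thm}

We use Buratti's method of partial differences \cite{B}, in the following form.

\begin{defini}\label{def:set}
Let $f$ divide $g$. A set $A$ of $kf$ elements of $\Z_v$ is an \emph{$f$-set} if its elements can be given signs and arranged in a sequence $(z_1,\ldots,z_{kf})$ such that
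\begin{itemize}
\item[(i)] the partial sums $c_i=z_1+\cdots+z_i$, $0\leq i<kf$, are distinct modulo $uf$;
\item[(ii)] the sum $z=z_1+\cdots+z_{kf}$ generates the subgroup $\langle uf\rangle$ of $\Z_v$.
\end{itemize}
\end{defini}

As in \cite{MPP}, let $[c_0,\ldots,c_{kf-1}]_z$ be the closed trail which visits $c_0,\ldots,c_{kf-1}$, then $c_0+z,\ldots,c_{kf-1}+z$, and so on. Since $z$ has order $g/f$, this is an $\ell$-cycle. If the elements $\pm z_i$ are distinct, its translates by $0,1,\ldots,uf-1$ partition the edges whose difference lies in $\pm A$. Hence we have the following standard criterion.

\begin{prop}\label{prop:base}
If the nonzero elements of $\Z_v$, taken up to sign, can be partitioned into $f$-sets (with $f$ varying among the divisors of $g$), then $K_v$ has a cyclic $\ell$-cycle system.
\end{prop}

\begin{rem}\label{rem:zig}
The \emph{zigzag} of positive integers $z_1>\cdots>z_r$ is the sequence $(z_1,-z_2,z_3,\ldots)$. Its partial sums begin with $0$ and $z_1$, and each later one lies strictly between the two preceding it. So they are distinct and lie in $\{0,\ldots,z_1\}$. If $w\mid v$ and some elements of $\Z_v$ have distinct nonzero residues modulo $w$, we define their \emph{zigzag modulo $w$} by ordering them according to their least positive residues. Its partial sums are distinct modulo $w$.
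\end{rem}

We also need two classical facts about matrices. The first is the max-flow min-cut theorem for a bipartite network (see \cite{FF}), and the second is Baranyai's rounding lemma \cite{Ba}.

\begin{lem}\label{le:flow}
Let $p_{ix}\leq q_{ix}$, $R_i$ and $N_x$ be real numbers with $\sum_i R_i=\sum_x N_x$. There is a real matrix $(n_{ix})$ with $p_{ix}\leq n_{ix}\leq q_{ix}$, row sums $R_i$ and column sums $N_x$ if and only if, for every set $Y$ of columns,
$$\sum_i\max\Big\{\sum_{x\in Y}p_{ix},\; R_i-\sum_{x\notin Y}q_{ix}\Big\}\leq\sum_{x\in Y}N_x .$$
\end{lem}

\begin{lem}\label{le:round}
The entries of a real matrix can be rounded up or down to integers in such a way that each row sum, each column sum and the total sum are also rounded up or down.
\end{lem}

\section{Non-existence results}\label{se:ne}

The following obstruction is known (see \cite{BDF2,WF}). We include its short proof.

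\begin{prop}\label{prop:ne}
If $v<2\ell$, $g$ is a power of a prime $p$, and $\ell$ is not a prime, then $K_v$ has no cyclic $\ell$-cycle system.
\end{prop}

\begin{proof}
Such a system would have $v(v-1)/(2\ell)<v$ cycles, so each cycle would have a nontrivial stabilizer. A stabilizer acts semiregularly on the vertices of its cycle. Its order therefore divides $g$, and it contains $v/p$. The cycle through the edge $\{0,v/p\}$ then contains the $p$-cycle $[0]_{v/p}$, whence $\ell=p$.
\end{proof}

\section{Existence of cyclic $\ell$-cycle systems of $K_v$, $v>2\ell$}\label{se:large}

In this section a \emph{pair} is a set $\{y,y+\delta\}$ with \emph{gap} $\delta\in\{1,2\}$. It is \emph{narrow} if $\delta=1$ and \emph{wide} if $\delta=2$. The next lemma is a variant, for odd length, of the familiar construction of even cycles by alternating sums; compare the balanced sets of \cite{BMT}.

\begin{lem}\label{le:full}
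Let $A\subseteq\{1,\ldots,(v+1)/2\}$ have $\ell$ elements, no two of which add up to $v$. Suppose that its three smallest elements are $x$, $y$ and $x+y$, and that the others, taken two at a time in increasing order, form pairs. If one of these pairs is narrow and the sum of the gaps is even, then $A$ is a $g$-set.
\end{lem}

\begin{proof}
As there is a narrow pair, the pairs can be split into two families with the same total gap $\sigma$. Let $\{z,z+\delta\}$ be the largest pair, and say that it is in the first family.

The zigzag of $z+\delta$, the elements of the second family and $x+y$ gives a path from $0$ to $z+\delta-\sigma-(x+y)$. Its other vertices are positive and at most $z+\delta$. The negative of the zigzag of $x+y$ and the remaining pairs of the first family gives a path from $0$ to $\delta-\sigma-(x+y)$. Replace the last step of this second path by the two steps $-x,-y$. By Remark \ref{rem:zig} we still have a path, and its nonzero vertices lie strictly between $-z$ and $0$.

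The two final vertices differ by $z$. Joining them gives a cycle with differences $\pm A$, whose vertices are distinct modulo $v$.
\end{proof}

\begin{thm}\label{th:large}
If $(v,\ell)$ is admissible, $v>2\ell$ and $(v,\ell)\neq(9,3)$, then $K_v$ has a cyclic $\ell$-cycle system.
\end{thm}

\begin{proof}
By Theorem \ref{th:known} we may assume that $g$ and $k$ are odd and at least $3$. They are coprime, so $\ell\geq15$. Write $t=qg+s$ with $0\leq s<g$, and put $D=(v-1)/2=q\ell+ks$. Then $q\geq1$, and $u>2kq$ by \eqref{eq:basic}.

Let $g=p_1\cdots p_n$ with primes $p_1\geq\cdots\geq p_n$. Set $w_0=v$ and, for $1\leq i\leq n$,
$$d_i=p_1\cdots p_i,\qquad w_i=v/d_i,\qquad \ell/d_i=2r_i+1 .$$
Write $s=\sum_i s_i\,g/d_i$ with $0\leq s_i<p_i$. We shall partition $\{1,\ldots,D\}$ into $q$ sets which are $g$-sets and, for each $i$, $s_i$ sets which are $(g/d_i)$-sets.

\smallskip\noindent\emph{Markers and pairs.}
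Choose $s_i$ of the $p_i-1$ integers
$$jw_i\pm r_i,\qquad 1\leq j\leq (p_i-1)/2,$$
and call them the \emph{markers of level $i$}. Each such $j$ is coprime to $d_i$. Since $w_i\geq 4qr_i+2q+1$, these integers are greater than $w_i/2$, at least $6q$, and at most $(w_{i-1}-1)/2-2$. So the markers are distinct, no two are consecutive, and all lie in $\{5q+1,\ldots,D-2\}$.

Take the remaining elements of $\{5q+1,\ldots,D\}$ two at a time in increasing order. We obtain $q(\ell-5)/2+\sum_i s_ir_i$ pairs, the last being the \emph{top pair} $\{D-1,D\}$. A pair is wide exactly when it straddles a marker. Between $jw_i-r_i$ and $jw_i+r_i$ there is an odd number of integers and no marker, so at most one of these two is straddled. Hence the levels $1,\ldots,i$ account for at most $\sum_{l\leq i}(p_l-1)/2\leq(d_i-1)/2$ wide pairs.

\smallskip\noindent\emph{Short orbits.}
We treat the markers by increasing level. Consider one of level $i$, and write $d,w,r$ for $d_i,w_i,r_i$. Up to sign it equals $jw+r$, with $\gcd(j,d)=1$. We select $r$ unused narrow pairs other than the top pair, each possibly replaced by its negative, whose $2r$ elements have distinct nonzero residues modulo $w$.

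This can be done one pair at a time. At each step at least $q(\ell-5)/2+1+\sum_{l>i}s_l$ pairs are unused. At most $1+(d-1)/2+\sum_{l>i}s_l$ of them are wide or equal to the top pair. Counting negatives, there are at least $\ell-d-4$ disjoint candidates in $\Z_v$. We must avoid at most $2r-1$ residue classes modulo $w$. Each has $d$ elements, one of which is $0$ or has already been chosen. So at most $(2r-1)(d-1)=\ell-2d-2r+1$ candidates are excluded. From $d(2r+1)=\ell\geq15$ we get $d+2r>5$, and a candidate remains.

The zigzag modulo $w$ of the selected elements has sum $r$. Appending $-(jw+r)$ gives the sum $-jw$, a generator of $\langle w\rangle$. Thus the marker and its pairs form a $(g/d)$-set.

\smallskip\noindent\emph{Full orbits.}
There remain $q(\ell-5)/2$ pairs. At least $q(\ell-5)/2-(g+1)/2\geq q$ of them are narrow and different from the top pair. Divide the pairs into $q$ groups of equal size, each containing such a narrow pair. Call a group \emph{even} if its total gap is even.

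By the theorems of Skolem \cite{Sk} and O'Keefe \cite{OK}, there is a partition into $q$ triples $\{x,y,x+y\}$ of the set
$$T=\begin{cases}\{1,\ldots,3q\}&\text{if } q\equiv0,1\pmod4,\\ \{1,\ldots,3q-1,3q+1\}&\text{if } q\equiv2,3\pmod4.\end{cases}$$
Four consecutive integers form either two narrow or two wide pairs. So $\{1,\ldots,5q\}\setminus T$ can be split into $q$ pairs of which a prescribed number are wide, provided that this number is even in the first case and odd in the second. Replacing $D$ by $D+1\equiv-D$ in the top pair if necessary, we may assume that the number of even groups has this parity.

Now add a wide pair to each even group, a narrow pair to each other group, and a triple to every group. In the second case $q\geq2$, and we put $3q$ and $3q+1$ in different groups. Each group is then a $g$-set by Lemma \ref{le:full}, and Proposition \ref{prop:base} applies.
\end{proof}

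\begin{ex}
Let $v=51$ and $\ell=15$, so that $g=3$, $q=1$ and $s=2$. The markers are $15$ and $19$, and the top pair becomes $\{24,26\}$. We obtain the base cycles
$$[0,9,1,8,2]_{-17},\qquad [0,13,1,12,2]_{17},$$
$$(0,26,3,25,4,24,6,23,18,22,19,-5,-3,-2,-16).$$
\end{ex}

\section{Existence of cyclic $\ell$-cycle systems of $K_v$, $v<2\ell$}\label{se:small}

Throughout this section $\ell<v<2\ell$, and $g$ has at least two distinct prime factors. Thus $g\in\{15,21\}$ or $g\geq33$. Write $g=2\gamma+1$ and $u=2h+1$. From $k<u<2k$ and \eqref{eq:basic} we obtain
$$h<k\leq 2h,\qquad kt=gh+\gamma,\qquad \gamma<t<g .$$

Up to sign, the nonzero elements of $\Z_v$ are the $\gamma$ \emph{inner} differences $yu$ with $1\leq y\leq\gamma$ and, for each $x\in\{1,\ldots,h\}$, the $g$ differences $x+yu$ ($y\in\Z_g$) of \emph{class $x$}. In both cases $y$ is the \emph{height}. An edge on $\Z_u$ with difference $\pm x$ is also said to have class $x$. A class is a \emph{unit class} if it is coprime to $u$. A \emph{fibre} is a residue class modulo $u$.

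A \emph{segment} is a set of differences of one class whose heights are cyclically consecutive. The \emph{zigzag} of a segment lists its elements with heights $y,y-1,\ldots$ and alternating signs. Its partial sums are
\begin{equation}\label{eq:seg}
0,\quad x+yu,\quad u,\quad x+(y-1)u,\quad 2u,\quad\ldots .
\end{equation}
They lie in two fibres. If $f\mid g$ and the segment has at most $2f-1$ elements, they are distinct modulo $uf$.

Our base cycles will follow the cycles of $\Z_u$ given by the next lemma.

\begin{lem}\label{le:skel}
Let $h\geq2$, let $x_0$ be a unit class and let $X$ be a set of classes. There is a cycle $Q$ on $\Z_u$ through $0$ with these properties.
\begin{itemize}
\item[(a)] Let $z\neq0$. If the class of $\{z,-z\}$ is in $X$, this is an edge of $Q$. Otherwise $Q$ contains exactly one of $z$ and $-z$.
\item[(b)] The other edges of $Q$, called \emph{links}, consist of two edges of class $x_0$ and one edge of each other class.
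\item[(c)] If $x_0\in X$, the edge $\{z,-z\}$ of class $x_0$ is adjacent to a link of class $x_0$.
\end{itemize}
\end{lem}

\begin{proof}
After multiplying by a unit of $\Z_u$, we may assume that $x_0=h$. Start with $0,1$. On reaching $\pm z$, where $1\leq z\leq h$, move to the opposite vertex if (a) requires it. From the current vertex $\varepsilon z$, with $\varepsilon=\pm1$, proceed to $-\varepsilon(z+1)$ if $z<h$ and to $0$ if $z=h$. Up to sign, the links have differences $1,3,\ldots,2h-1$ and $h$, which gives (b). One of $h$ and $h+1$ is an even number $2z$, and the other is the difference $2z\pm1$ of a link at $z$ or $-z$. This gives (c).
\end{proof}

A set of inner differences is \emph{$f$-light} if none of its heights is divisible by $f$ and, after deleting at most one element, no three of its heights are congruent up to sign modulo $f$. Let $J(d)$ be Jacobsthal's function: the least integer such that any $J(d)$ consecutive integers include one coprime to $d$.

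\begin{lem}\label{le:main}
Let $h\geq2$, and let $f\geq3$ be a divisor of $g$ with $J(g/f)\leq f$. Let $A$ be a set of $kf$ differences, consisting of an $f$-light set and a segment $I_x$ of each class $x$. Suppose that $|I_{x_0}|=2f+1$ for a unit class $x_0$, and that $1\leq|I_x|\leq2f$ for $x\neq x_0$. Then $A$ is an $f$-set.
\end{lem}

\begin{proof}
We first form paths in $\Z_{uf}$. Each edge will be labelled by an element of $A$ congruent, up to sign, to its difference. Set aside two elements at one end of $I_{x_0}$, and one element at an end of each other $I_x$. Let $P_x$ be the path \eqref{eq:seg} given by the rest of $I_x$. All the inner differences of $A$, with at most one exception, can be signed so as to be distinct and nonzero modulo $uf$. Their zigzag gives a path $P_0$ in the fibre of $0$.

Suppose that there is an exceptional inner difference, congruent to $\delta u$ with $1\leq\delta<f$. As $|A|\leq2hf$, some class $x\neq x_0$ has $n=|I_x|\leq2f-1$. We redefine $P_x$. Let $c_0,\ldots,c_n$ be the path \eqref{eq:seg} given by the whole of $I_x$, so that $c_{2i}=iu$. If $2\delta\leq n$, replace it by
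$$c_{2\delta-1},\ldots,c_1,c_0,c_{2\delta},c_{2\delta+1},\ldots,c_n .$$
If $2\delta>n$, then $\delta u$ is not on the path, and we take $\delta u,c_0,\ldots,c_{n-1}$. In both cases the new path lies in the same two fibres. It uses the exceptional difference and all but one element of $I_x$, and that element is now the one set aside.

Let $X$ be the set of classes $x$ for which the ends of $P_x$ lie in different fibres. Note that $x_0\in X$. Take $Q$ as in Lemma \ref{le:skel}, and form a signed sequence by going round $Q$ from $0$, beginning with the labels of $P_0$. For each link, use an element of its class that was set aside, with the appropriate sign. On entering a set $\{z,-z\}$ of class $x$, use the labels of $P_x$, all negated if necessary so as to stay in the fibres of $z$ and $-z$. Different paths occupy different fibres, so Definition \ref{def:set}(i) holds. The sum of the sequence is $\sigma u$ for some $\sigma\in\Z_g$.

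It remains to adjust $\sigma$, which we do by rearranging $I_{x_0}$. Adjacent edges of $Q$ with the same class are traversed in the same direction. So the link in Lemma \ref{le:skel}(c) has the same sign as the first edge of $P_{x_0}$. Give an end element of $I_{x_0}$ to the other link of class $x_0$. The heights of the remaining $2f$ elements cover each residue modulo $f$ twice. Hence, for any $y$, we can label the adjacent link with a height congruent to $y+1$, and the edges of $P_{x_0}$ with heights congruent to $y,y-1,\ldots,y-2f+2$. Condition (i) is preserved. Modulo $f$, these heights contribute
$$\pm\big((y+1)+(y-f+1)\big)\equiv\pm(2y+2)$$
to $\sigma$. Since $f$ is odd, we can choose $y$ so that $f$ divides $\sigma$.

For $1\leq i\leq f-1$, the $i$-th and $(i+f)$-th edges of $P_{x_0}$ have opposite signs, and their labels differ by $\pm uf$. Exchanging these labels changes nothing modulo $uf$, but it changes $\sigma$ by $\pm2f$. These $f-1$ exchanges are independent. So $\sigma/f$ can be made equal to any of $f$ consecutive terms of a progression with difference $2$. As $g/f$ is odd and $J(g/f)\leq f$, one of these terms is coprime to $g/f$. This gives (ii).
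\end{proof}

We call $x_0$ the \emph{key} of $A$. The $1$-sets will be built in batches, by the usual arrangement behind magic rectangles and Kotzig arrays.

\begin{lem}\label{le:batch}
Let $Q$ be an oriented $k$-cycle on $\Z_u$ with $m_x$ edges of class $x$. Let $\varepsilon_x$ be the number of its steps equal to $x$ minus the number equal to $-x$. Take a segment of $sm_x$ elements in each class $x$, where $s\geq1$. These elements can be signed and arranged in $s$ sequences which reduce modulo $u$ to the steps of $Q$, and whose sums lie in $\{\sigma u,(\sigma+1)u\}$ for some $\sigma$. Translating the segment of class $x$ by $u$ adds $\varepsilon_x$ to $\sigma$.
\end{lem}

\begin{proof}
Give each edge of $Q$ a subsegment with $s$ elements. With its sign, this has the form $\{z+yu: 0\leq y<s\}$. So we need $k$ permutations of $\{0,\ldots,s-1\}$ whose sum takes at most two consecutive values. The permutations $y$ and $s-1-y$ have constant sum, so it suffices to treat $k=3$. Take $y$ and $(y+\lfloor s/2\rfloor)\bmod s$, and list their $s$ sums in nondecreasing order. The sum in position $i$, for $0\leq i<s$, is $\lfloor s/2\rfloor+i$ or one less. Let the third permutation take the value $s-1-i$ there. The last assertion is clear.
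\end{proof}

\begin{lem}\label{le:split}
There are coprime integers $3\leq a<b$ with $g=ab$, $J(a)\leq b$ and $J(b)\leq a$.
\end{lem}

\begin{proof}
Kanold \cite{Ka} proved that $J(d)\leq2^r$ if $d$ has $r$ distinct prime factors. Let $g$ have $\omega\geq2$ of them. The part of $g$ belonging to the $\lfloor\omega/2\rfloor$ largest primes is at least $5^{\lfloor\omega/2\rfloor}\geq2^{\lceil\omega/2\rceil}$. The complementary part is at least $3^{\lceil\omega/2\rceil}$. Take these two parts in increasing order.
\end{proof}

Fix such $a$ and $b$, so that Lemma \ref{le:main} applies with $f=a$ and with $f=b$. Call an integer \emph{representable} if it equals $\alpha b+\beta a$ with $\alpha,\beta\geq1$.

\begin{lem}\label{le:rep}
One of $\gamma$ and $\gamma+1$ is representable. If $t-s$ is the largest representable integer not exceeding $t$, then $5s\leq g-t$.
\end{lem}

\begin{proof}
An integer $n$ coprime to $g$ can be written as $\alpha b+\beta a$ with $0<\alpha<a$ and $\beta\neq0$. So either $n$ or $g-n=(a-\alpha)b-\beta a$ is representable. Taking $n=\gamma$ gives the first claim.

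Suppose that $s\geq1$. Taking $n=t$ shows that $g-t$ is representable, so $a+b\leq g-t\leq\gamma$. Hence $g\neq15$ and $g-t\geq10$, which suffices if $s\leq2$.

Let $s\geq3$. Clearly $s<a$, so $a\geq5$. If $g=35$ then $t\in\{18,23\}$ and $s=1$; thus $b\geq9$. For $0\leq i<s$ write $t-i=\alpha_ib+\beta_ia$ with $1\leq\alpha_i\leq a$. Then $\beta_i\leq0$, and the $\alpha_i$ are distinct. So $t-i\leq(a-s+1)b$ for some $i$, and $g-t\geq(s-1)(b-1)\geq5s$.
\end{proof}

Given $\alpha,\beta\geq1$, we shall build one $f_i$-set for each \emph{row} $i=1,\ldots,\alpha+\beta$. The \emph{weight} $f_i$ of the row is $b$ for $i\leq\alpha$ and $a$ for $i>\alpha$.

\begin{lem}\label{le:inner}
Let $L_i$ be integers with sum $\gamma$ such that $(f_i-1)/2\leq L_i\leq f_i$, and $|L_i-L_j|\leq1$ whenever $f_i=f_j$. The inner differences can be distributed among the rows so that row $i$ receives an $f_i$-light set of size $L_i$.
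\end{lem}

\begin{proof}
The \emph{$f$-type} of an inner difference is its height modulo $f$, up to sign. We colour red the differences meant for the rows of weight $b$, and blue the others. The differences of $a$-type zero, one of each nonzero $b$-type, are red. Those of $b$-type zero are blue.

Each combination of a nonzero $a$-type and a nonzero $b$-type occurs exactly twice. The lower bounds on the $L_i$ ensure that the number of further red differences required lies between $0$ and $(a-1)(b-1)/2$. Apply Lemma \ref{le:round} to the constant $\frac{a-1}2\times\frac{b-1}2$ matrix with this total, and let each entry give the number of red differences of that combination. Then the numbers of red differences of the nonzero $b$-types differ by at most one. The same holds for blue differences and $a$-types.

If there are at most $\alpha(b-1)$ red differences, each $b$-type occurs at most $2\alpha$ times. List them type by type and deal them cyclically to the $\alpha$ rows. Otherwise each nonzero $b$-type occurs at least $2\alpha$ times. Give each row two of each type, and give the at most $\alpha$ remaining ones to different rows. In both cases the sets are $b$-light and their sizes differ by at most one, so these sizes are $L_1,\ldots,L_\alpha$ in some order. The blue differences are treated in the same way.
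\end{proof}

\begin{thm}\label{th:small}
If $u\geq7$, then $K_v$ has a cyclic $\ell$-cycle system.
\end{thm}

\begin{proof}
Let $B=\alpha b+\beta a=t-s$ be the largest representable integer not exceeding $t$. Put
$$M=\alpha+\beta,\qquad \lambda=\gamma/B,\qquad e=2h-k,\qquad S=g-2s-B .$$
By Lemma \ref{le:rep},
\begin{equation}\label{eq:slack}
\tfrac12\leq\lambda\leq1,\qquad B+6s\leq g,\qquad S\geq\tfrac45(g-t)>0 .
\end{equation}
Since $t<gu/(2k)$ and $h\geq\max\{3,e+1\}$, we also have
\begin{equation}\label{eq:t}
t/g<\tfrac7{12},\ \tfrac7{10},\ \tfrac78,\ \tfrac9{10}\qquad\text{for } e=0,1,2,3 \text{ respectively}.
\end{equation}

\smallskip\noindent\emph{Step 1: the $1$-sets.}
Apply Lemma \ref{le:skel} with $x_0=h$ and a set $X\subseteq\{1,\ldots,h-1\}$ of size $k-h-1$. We get a $k$-cycle $Q$ with $m_x\in\{1,2\}$ for all $x$. We form $s$ disjoint $1$-sets using a segment of $sm_x$ elements in each class.

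If some $\varepsilon_x$ is nonzero, it is $\pm1$ or $\pm2$. Translating that segment in Lemma \ref{le:batch}, we obtain $\sigma=1$, so all the sums generate $\langle u\rangle$. If every $\varepsilon_x$ is zero, then $k=2h$ and $Q$ uses each class once in each direction. Cut the segments into sets $\{z,z+u\}$, and use $z+u$ and $-z$ for the two steps of a class. Each sum is then $hu$, a generator by \eqref{eq:basic}.

In class $x$ there remains a segment of $N_x\in\{g-s,g-2s\}$ elements, and $\sum_xN_x=(k-\lambda)B$. Note that
\begin{equation}\label{eq:N}
B+S\leq N_x\leq 2B .
\end{equation}
The upper bound holds because $B\geq\gamma$, and $s\geq1$ if $B=\gamma$.

\smallskip\noindent\emph{Step 2: the keys.}
Select three unit classes if $u\in\{7,9\}$, and four if $u\geq11$; in the latter case $\Z_u$ has at least eight units. Go through the rows in order. Assign to each, as its key, a selected class which has so far received the least total weight. Let $M_x$ and $W_x$ be the number and the total weight of the rows with key $x$. For every class $x$ and every selected class $x'$,
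\begin{equation}\label{eq:greedy}
M_x\leq W_{x'}/a+1 .
\end{equation}
We claim that
\begin{equation}\label{eq:key}
2W_x+M\leq B+S\qquad\text{for every class } x.
\end{equation}
If $M_x\leq1$ then $W_x\leq g/3$, and \eqref{eq:slack} gives the stronger inequality
\begin{equation}\label{eq:one}
2W_x+B/3\leq B+S .
\end{equation}

Let $M_x\geq2$. Let $f$ be the weight of the last row with key $x$, and put $V=W_x-f\geq f$. When this row was assigned, each other selected class already had weight at least $V$, coming from rows of weight at least $f$. Using two of these classes, we get $B\geq W_x+2V$ and
\begin{align*}
2W_x+M-B&=\sum_{\text{key }x}(f_i+1)-\sum_{\text{other keys}}(f_i-1)\\
&\leq f+1+V\Big(1+\frac1f\Big)-2V\Big(1-\frac1f\Big)\leq4 .
\end{align*}
A fourth class lowers this bound by at least $2$. In either case the bound is not attained, since not all rows have weight $f$. Thus
\begin{equation}\label{eq:two}
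W_x\leq B/2\quad\text{and}\quad 2W_x+M\leq B+3\qquad\text{if } M_x\geq2,
\end{equation}
and $2W_x+M\leq B+1$ if moreover $u\geq11$. This proves \eqref{eq:key} for $u\geq11$.

If $u\leq9$ then $e\leq3$ and $S>2g/25$, so $S\geq3$ for $g\geq33$. For $g\in\{15,21\}$ and $u\in\{7,9\}$, equation \eqref{eq:basic} leaves only $(g,u,k)=(15,7,4)$. There $B=5+5+3$, so $M_x\leq1$. The claim follows.

\smallskip\noindent\emph{Step 3: the lengths of the segments.}
We show that there is a real matrix $(n_{ix})$ with row sums $(k-\lambda)f_i$ and column sums $N_x$, such that $n_{ix}=2f_i+1$ if $x$ is the key of row $i$, and $1\leq n_{ix}\leq2f_i$ otherwise.

Let $Y$ be a set of $j$ classes. Put $\chi_i=1$ if the key of row $i$ is in $Y$, and $\chi_i=0$ otherwise. By Lemma \ref{le:flow} we must prove that $\sum_iF_i\leq\sum_{x\in Y}N_x$, where
$$F_i=\max\{j+2f_i\chi_i,\ \theta f_i-1+\chi_i\},\qquad\theta=2j-e-\lambda .$$
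This is clear for $j=0$. If $\theta\geq2+j/3$, the maximum is always attained by the second term. The inequality then says that the total of the columns outside $Y$ does not exceed the sum of the upper bounds on their entries, which follows from \eqref{eq:N}.

So assume that $\theta<2+j/3$, whence $F_i\leq(2+j/3)f_i$. By \eqref{eq:N} it suffices to prove
\begin{equation}\label{eq:goal}
\sum_iF_i\leq j(B+S).
\end{equation}
This is immediate for $j\geq3$.

\smallskip\noindent\emph{The case $j=1$, say $Y=\{x\}$.}
If $e\geq2$ then $\sum F_i=2W_x+M$, and we use \eqref{eq:key}. If $e\leq1$ then $B<7g/10\leq3\gamma/2$, so $\lambda>2/3$.

Let $e=1$, so that $0\leq\theta=1-\lambda<1/3$. If $M_x\leq1$ then $\sum F_i\leq2W_x+B/3$, and we use \eqref{eq:one}. Otherwise \eqref{eq:two} gives
$$\sum F_i\leq2W_x+M+(1-\lambda)B\leq2B+3-\gamma ,$$
and we need $2t-g\leq\gamma-3$. By \eqref{eq:basic} we have $2t-g=(2g-1)/k$, with $k\geq5$. This suffices for $g\geq33$. For $g\in\{15,21\}$ the number $2g-1$ is prime, so $2t-g=1$.

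Let $e=0$. All the $N_x$ equal $B+S=2B-\lambda B/h$, and \eqref{eq:goal} becomes
$$2M_x-M\leq\lambda(B-W_x-B/h).$$
If $h=3$ then $k=6$, and so $a\geq5$. Suppose that $M_x\leq1$. The left side is at most $0$, and $W_x\leq b\leq(2B+1)/a\leq B-B/h$, as required. If $M_x\geq2$, then by \eqref{eq:two} the left side is at most $B/(2a)$ and the right side is at least $\frac23(\frac12-\frac1h)B$. This suffices both when $h\geq4$ and when $h=3$, $a\geq5$.

\smallskip\noindent\emph{The case $j=2$.}
Here $\theta<8/3$, so $e\geq1$. If $e=1$, then $S>\frac45\cdot\frac3{10}g>B/3$, and so $\sum F_i\leq8B/3\leq2(B+S)$. If $e\geq4$, then $\sum F_i=\sum_{x\in Y}(2W_x+M)$, and we use \eqref{eq:key}.

For $e\in\{2,3\}$ we have $S>2g/25$, so $S\geq2$. Put $M_Y=\sum_i\chi_i$, and let $x'$ be a selected class outside $Y$. The rows with $\chi_i=1$ have $F_i=2f_i+2$. If $e=3$, the other rows have $F_i\leq2f_i/3$, and \eqref{eq:greedy} gives
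$$\sum F_i\leq2B+2M_Y-\tfrac43W_{x'}\leq2B+4 .$$

Finally let $e=2$. Now $B<7g/8$ and $2S>g/5$. The rows with $\chi_i=0$ have $F_i\leq3f_i/2-1$. So it is enough to show that
$$E:=2M_Y-\sum_{\chi_i=0}(f_i/2+1)\leq\max\{4,g/5\}.$$
If some row of weight $b$ has $\chi_i=0$, then
$$E\leq\frac{2(B-b)}a-\frac b2\leq\frac{5a-8}{4a^2}\,g<\frac g5 .$$
Otherwise all rows with key $x'$ have weight $a$, and \eqref{eq:greedy} gives $M_Y\leq2M_{x'}+2$. Also
$$M_Y+M_{x'}\leq M\leq1+\frac{B-b}a\leq1+\frac{7a-8}{8a^2}\,g\leq1+\frac{13g}{72}.$$
Hence
$$E\leq2M_Y-\tfrac52M_{x'}=\tfrac32(M_Y-2M_{x'})+\tfrac12(M_Y+M_{x'})\leq\frac72+\frac{13g}{144},$$
which is at most $g/5$ for $g\geq33$. If $g\leq21$ then $M\leq4$, so either $M_Y\leq2$ or $(M_Y,M_{x'})=(3,1)$. In both cases $E\leq4$. This proves \eqref{eq:goal}.

\smallskip\noindent\emph{Step 4: conclusion.}
Append to $(n_{ix})$ a column with entries $\lambda f_i$. This column has sum $\gamma$, and row $i$ now has sum $kf_i$. By Lemma \ref{le:round} we get an integer matrix with the same row and column sums, and with the same bounds on the $n_{ix}$. The entries $L_i$ of its last column satisfy the hypotheses of Lemma \ref{le:inner}.

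Give row $i$ an $f_i$-light set of size $L_i$. Cut the remaining segment of each class $x$ into segments of sizes $n_{ix}$, one for each row. By Lemma \ref{le:main} each row receives an $f_i$-set, and Proposition \ref{prop:base} applies.
\end{proof}

\begin{ex}
Let $v=105$ and $\ell=60$, so that $(g,u,k)=(15,7,4)$ and $t=5+5+3$. We may take the rows $(n_{i1},n_{i2},n_{i3};L_i)$ to be
$$(11,2,4;3),\qquad(2,11,4;3),\qquad(2,2,7;1).$$
Give the last row the segments $\{1,8\}$, $\{2,9\}$, $\{3,10,\ldots,45\}$ and the inner difference $35$. Lemma \ref{le:main} turns them into the base cycle
$$[0,35,36,34,37,54,23,47,9,19,10,18]_{63}.$$
\end{ex}

The cases $(k,u)=(4,5)$, $(3,5)$ and $(2,3)$ remain. For the last two we divide the inner differences more explicitly. If $g=fd$, their heights $1,\ldots,\gamma$ consist of
\begin{itemize}
\item the $(d-1)/2$ \emph{$f$-blocks} $\{if+1,\ldots,if+f-1\}$, for $0\leq i<(d-1)/2$;
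\item the \emph{$f$-tail}, formed by the last $(f-1)/2$ heights;
\item the $(d-1)/2$ multiples of $f$.
\end{itemize}
We use the same names for the corresponding sets of differences. The zigzag modulo $uf$ of an $f$-block stays in one fibre and has sum $\frac{f-1}2u$.

\begin{prop}\label{prop:5}
If $u=5$, then $K_v$ has a cyclic $\ell$-cycle system.
\end{prop}

\begin{proof}
First let $k=4$, so that $g\equiv5\pmod8$. Take $\alpha b+\beta a\in\{\gamma,\gamma+1\}$ as in Lemma \ref{le:rep}, and put $s=t-\alpha b-\beta a\geq(g-5)/8$. Apply Lemma \ref{le:inner} with $L_i\in\{f_i-1,f_i\}$. Row $i$ will use $2f_i+1$ elements of its key class and $2f_i-1-L_i$ elements of the other class. These numbers differ by $f_i+1$ or $f_i+2$.

Go through the rows in order, always taking as key the class used less so far. At the end, the numbers of elements used in the two classes differ by
$$\Delta\leq\max\{b+2-\beta(a+1),\ a+2\}.$$
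We claim that $\Delta\leq2s$. If $a\geq5$, both $b-4$ and $a+2$ are at most $(g-5)/4$. If $a=3$, then $b\equiv7\pmod8$, $\alpha=1$ and $\beta\geq(b-1)/6$, so $\Delta\leq(b+8)/3$. This is at most $(g-5)/4$ unless $b=7$, in which case $s=3$ and $\Delta\leq5$.

The rows therefore leave $2s+\Delta/2$ elements in one class $x$ and $2s-\Delta/2$ in the other. Form $\Delta/2$ disjoint $1$-sets by Lemma \ref{le:batch}, with steps $(x,x,x,2x)$ and $\sigma=1$. Then cut out the segments for the rows, which give $f_i$-sets by Lemma \ref{le:main}. Two segments of the same even size remain. They split into $1$-sets $(z+u,z'+u,-z,-z')$, with $z$ of class $1$ and $z'$ of class $2$.

Now let $k=3$, so that $g\equiv5\pmod6$ and $a,b\geq5$. Dropping the convention $a<b$, we may assume that $b\equiv1\pmod6$. By Lemma \ref{le:main} the multiples of $a$, with any segments of sizes $2b+1$ and $(b-1)/2$ in classes $1$ and $2$, form a $b$-set. Likewise the $a$-tail, with segments of sizes $(a-1)/2$ and $2a+1$, forms an $a$-set. This leaves $2s_1+s_2$ elements of class $1$ and $s_1+2s_2$ of class $2$, where
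$$s_1=\frac{2g-7b+2a-1}6\geq\frac b2,\qquad s_2=\frac{2g-7a+2b-1}6>0$$
are integers. By Lemma \ref{le:batch}, arrange these elements in $s_1$ sequences with steps $(1,1,-2)$ and $s_2$ sequences with steps $(2,2,1)$. Let $\sigma_1$ and $\sigma_2$ be the two values of $\sigma$.

Translating all segments of class $1$ by $u$ adds $(2,1)$ to $(\sigma_1,\sigma_2)$. Doing so in class $2$ adds $(-1,2)$. By the second operation we can make $2\sigma_1$ equal to any of $-3,-1,1$ in $\Z_g$. If $5\mid g$, the three resulting values of $\sigma_2$ are distinct modulo $5$, and we choose one with $\sigma_2\not\equiv0,-1\pmod5$. Adding a multiple of $(2,1)+2(-1,2)=(0,5)$, we can then make $\sigma_2\equiv1$ modulo every other prime factor of $g$. All the sequences now give $1$-sets.

It remains to use the $(b-1)/2$ $a$-blocks. We insert them three at a time in sequences of the first kind. Such a sequence has a sum of height $\nu/2\in\Z_g$, with $\nu\in\{\pm1,\pm3\}$. Before each of its three terms insert the zigzag of a block or its negative, the three signs adding up to $\nu$. The sum now has height $\nu a/2$, so we have an $a$-set.
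\end{proof}

\begin{prop}\label{prop:3}
If $u=3$, then $K_v$ has a cyclic $\ell$-cycle system.
\end{prop}

\begin{proof}
Here $k=2$, there is a single class, and $g\equiv3\pmod4$. Dropping the convention $a<b$, we may assume that $a\equiv3\pmod 4$ and $b=4\mu+1$.

We first form an $a$-set. Let $n=(3a+1)/2$, an odd number not divisible by $3$, and take the segment with heights $y+1,\ldots,y+n$. Set aside its first two elements, or its first and last, or its last two. Concatenate the zigzag modulo $ua$ of the multiples of $b$, one element set aside, the zigzag of the rest of the segment, and the other element set aside. This sequence has $2a$ terms and satisfies Definition \ref{def:set}(i). In the three cases, the heights of the segment contribute
$$3y+\tfrac32(n+1)+\varepsilon(n-3),\qquad\varepsilon=-1,0,1,$$
to the height of the sum. Every integer has this form, so we can make the sum equal to $au$.

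The remaining segment has even size $g-n\geq(a+b)/2$. From it take a segment with $2\mu$ elements and a set $\{z,z+u\}$. Concatenate the zigzag of this smaller segment, the zigzag of the $b$-tail, $-z$, the zigzag of a $b$-block, and $z+u$. Modulo $ub$, the first part visits $0,u,\ldots,\mu u$ and the fibre of $1$. The second stays in $\{\mu u,\ldots,3\mu u\}$, and the block lies in the fibre of $2$. There are $2b$ terms, with sum $(\mu+\mu+2\mu+1)u=bu$. So this is a $b$-set.

The other $(a-3)/2$ $b$-blocks are used two at a time. The zigzag of one block, $z+u$, the zigzag of another block and $-z$ form a $b$-set with sum $bu$. Altogether the $b$-sets use $(a+b)/2$ elements of the segment. The rest splits into $1$-sets $(z+u,-z)$.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\begin{ex}
For $v=45$ and $\ell=30$ the last construction gives the base cycles
$$[0,15,22,38,25,35]_9,\qquad[0,4,3,24,6,11,23,14,20,17]_{15},$$
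$$[0,25]_3,\qquad[0,31]_3,\qquad[0,37]_3 .$$
\end{ex}

\section{Cyclic and symmetric cycle systems of $\Kmn$}\label{se:multi}

Let the parts of $\Kmn$ be the cosets of $\langle m\rangle$ in $\Z_{mn}$. Following \cite{MPP}, call a cycle system \emph{$\phi_n$-symmetric} if each of its cycles is fixed by $x\mapsto x+m$. The blow-up construction given in \cite{BMT} for full orbits works for short orbits as well, and it yields the following.

\begin{cor}
Let $(m,\ell)$ be admissible with $\ell\nmid m$. Suppose that $m>2\ell$ or that $\gcd(m,\ell)$ is not a prime power. Then for every odd $n$ the graph $\Kmn$ has a cyclic and $\phi_n$-symmetric $\ell n$-cycle system.
\end{cor}

\begin{proof}
By Theorem \ref{th:main}, $K_m$ has a cyclic $\ell$-cycle system. A base cycle with stabilizer of order $d$ arises from a sequence $(z_1,\ldots,z_r)$ as in Definition \ref{def:set}, where $r=\ell/d\geq2$. Lift the $z_i$ to $\Z_{mn}$ so that their sum generates the subgroup $\langle m/d\rangle$, of order $dn$. Choose $\varepsilon_i\in\{1,-1,-2\}$ with sum zero. For each $j\in\Z_n$, the sequence $(z_i+\varepsilon_ijm)_{1\leq i\leq r}$ defines a cycle of length $rdn=\ell n$ fixed by $\langle m/d\rangle$, hence by $m$. As $j$ varies, each lift of each $z_i$ occurs once. So the cycles obtained from all the base cycles generate the required system.
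\end{proof}

\end{document}
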